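\documentclass[11pt]{article}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\vn}[1]{\|#1\|_v^*}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\F}{\mathcal F}
\newcommand{\Sm}{\mathsf S}
\newcommand{\Rn}{\mathbb R_n}

\title{The Critical Dimension for Inference with the Targeted Highly Adaptive LASSO Estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The highly adaptive lasso (HAL) estimates a function of bounded sectional variation norm faster than $n^{-1/4}$ in every fixed dimension $d$. This makes its targeted version (HAL-TMLE) efficient and justifies the nonparametric bootstrap. In this article we determine how fast $d$ may grow with $n$ before these conclusions fail.

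For independent covariates, and $d\le n$ larger than every power of $\log n$, the minimax squared error is of order $(d/n)^{1/2}n^{-(1+o(1))/(4\log_2d)}$, and HAL attains it. The HAL-TMLE is efficient, with uniformly valid Wald and bootstrap intervals, if $\theta=(\log_2d)^2/\log_2n$ stays below $1/2$. If $\theta$ stays above $1/2$, no estimator of the nuisance function attains the rate $n^{-1/4}$. If it stays above $3$, no estimator of the target parameter is uniformly root-$n$ consistent. The critical dimension is thus $\exp\{\Theta(\sqrt{\log n})\}$, and the same order holds for weakly dependent covariates. For arbitrary covariate distributions we prove validity up to $d=(\log n)^{3-o(1)}$.

We treat 1) the treatment-specific mean, and hence the average treatment effect, and 2) the integral of the square of a density. In the second example the constant $1/2$ is exact for the HAL-TMLE. Above it the worst-case coverage of both the Wald and the percentile bootstrap interval tends to zero, while a second-order estimator remains efficient for $\theta<1$.
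\end{abstract}

\section{Introduction}

Suppose that a pathwise differentiable parameter $\psi_0=\Psi(P_0)$ is to be estimated from $n$ independent draws from $P_0$, and that its canonical gradient involves unknown functions of $d$ variables. The efficiency of a targeted minimum loss estimator (TMLE; \citealp{vdLR06}) rests on estimating these nuisance functions with squared error $o_P(n^{-1/2})$. The highly adaptive lasso minimum loss estimator (HAL-MLE) minimizes an empirical risk over the cadlag functions with sectional variation norm at most $C$. It meets this requirement for every fixed $d$ \citep{BvdL16,vdL17}.

\citet{CvdL20} proved that the nonparametric bootstrap is consistent for the resulting HAL-TMLE. Their concern was that the second-order remainder can dominate when $d$ is large. They expected the bootstrap to help most in that situation, and they asked for finite sample bounds on its coverage. This raises the question of how large $d$ can be, relative to $n$, for root-$n$ inference to be possible in such a model.

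The available theory holds $d$ fixed. The squared error bound used by \citet{CvdL20} is $n^{-1/2-1/(2d+4)}$. It was improved to $n^{-2/3}(\log n)^{O(d)}$ by \citet{BvdL19} and \citet{FGS21}; see also \citet{MGLR24}, and \citet{KG26} for tree ensembles. The logarithmic factor in the metric entropy is tied to the small ball problem for the Brownian sheet \citep{BGL07}, which \citet{BNU26} have recently settled. Even if all constants depending on $d$ are ignored, the first bound is $o(n^{-1/2})$ only for $d=o(\log n)$, and the second only for $d=O(\log n/\log\log n)$.

In this article we show that the true limit is larger than every power of $\log n$ and smaller than every power of $n$. Keep $C$ fixed, and put
\begin{equation}\label{rate}
\theta=\frac{(\log_2d)^2}{\log_2n},\qquad r_{n,d}(a)=\Big(\frac dn\Big)^{1/2}n^{-a/(2\log_2d)}=n^{-1/2}\,d^{(1-a/\theta)/2}.
\end{equation}
For independent covariates the minimax squared error for a nuisance function is $r_{n,d}(1/2+o(1))$, and the HAL-MLE attains it. The dimension therefore enters the exponent of $n$ through $\log_2d$ only, at the price of a factor $d^{1/2}$. The consequences for inference are as follows, where each inequality is to hold with a fixed margin.
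\begin{itemize}
\item For $\theta<1/2$ the HAL-TMLE is efficient, and Wald and bootstrap intervals are uniformly valid.
\item For $\theta>1/2$ no nuisance estimator attains the rate $n^{-1/4}$. For the integral of the squared density, the Wald and percentile bootstrap intervals both fail from this point on.
\item For $\theta>3$ no estimator of $\psi_0$ is uniformly root-$n$ consistent, and no uniformly valid interval has length of order $n^{-1/2}$.
\end{itemize}

The upper bounds come from approximating all HAL basis functions by one small linear space. The three approximation arguments borrow, respectively, a counting device from tractability theory \citep{GW11}, truncated inclusion--exclusion as used by \citet{EGLNV98}, and the splitting argument of \citet{DKR25} for Boolean disjunctions. The passage to risk bounds is by localization, as in \citet{BBM05}. The lower bounds use two explicit families of combinations of basis functions. We analyze them by local packing \citep{YB99} and by the mixture method \citep{RTLV09}, with a second moment calculation of the kind used for spiked tensors \citep{PWB20}.

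\subsection{Organization}
Section \ref{s2} defines the models and estimators. Section \ref{s3} gives the approximation theorem. Section \ref{s4} derives from it finite sample bounds for the HAL-TMLE and its bootstrap. Section \ref{s5} contains the lower bounds, and Section \ref{s6} the exact threshold for the integral of the squared density. Section \ref{s7} discusses what remains open. The proofs are in the Appendix.

\section{Formulation of the statistical estimation problem}\label{s2}

We observe i.i.d.\ copies $O_1,\ldots,O_n$ of $O\sim P_0$, where $O$ contains a vector $W\in[0,1]^d$ and $2\le d\le n$. We write $P_n$ for the empirical measure, $Pf=\int f\,dP$, and $\mu$ for Lebesgue measure on $[0,1]^d$. The letters $K$ and $c$ denote positive constants that may change from line to line. They may depend on the fixed quantities $C,\delta,\alpha,\eta,B,\kappa$ introduced below, but never on $n$, $d$ or $P_0$. Throughout, $\eta\in(0,1/2)$ is arbitrary.

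\subsection{The sectional variation norm}
The HAL basis functions are the orthant indicators $\phi_u(w)=\prod_jI(w_j\ge u_j)$, $u\in[0,1]^d$. A cadlag function $f$ has finite sectional variation norm $\vn f$ exactly when $f=\int\phi_u\,dm_f(u)$ for a finite signed measure $m_f$. In that case $\vn f$ is the total variation of $m_f$ \citep{GLW95,MGLR24}. A product of orthant indicators is an orthant indicator, so
\begin{equation}\label{algebra}
\|f\|_\infty\le\vn f,\qquad\vn{fg}\le\vn f\,\vn g .
\end{equation}
Let $\F_d(C)=\{f:\vn f\le C\}$, where $C>0$ is fixed.

\subsection{Statistical models and target parameters}
We study the two parameters considered by \citet{CvdL20}. Each example has a reference measure $\nu$, and $\|\cdot\|$ and $\ip\cdot\cdot$ refer to $L^2(\nu)$.

\paragraph{Example 1 (treatment-specific mean):}
Let $O=(W,A,Y)$ with $A,Y\in\{0,1\}$, and let $\nu$ be the unknown distribution of $W$. Put $\bar Q=E(Y\mid A=1,W)$ and $\bar G=P(A=1\mid W)$, with logits $Q$ and $G$. The model $\mathcal M_d$ requires $Q,G\in\mathcal Q=\F_d(C)$. The target parameter is $\Psi=\nu\bar Q$. The canonical gradient and the loss functions are
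\begin{gather*}
D^*=\frac A{\bar G}(Y-\bar Q)+\bar Q-\Psi,\\
L_1(Q)=A\{\log(1+e^Q)-YQ\},\qquad L_2(G)=\log(1+e^G)-AG .
\end{gather*}

\paragraph{Example 2 (integral of the square of the density):}
Let $O=W$ have density $p=1+Q$ with respect to $\nu=\mu$, and let
\[
\mathcal Q=\{Q\in\F_d(C):\ \mu Q=0,\ Q\ge-1/2\}.
\]
We use this linear parametrization in place of the logistic one of \citet{CvdL20}. The model $\mathcal M_d$ requires $Q\in\mathcal Q$ and $\|Q\|\ge\delta$, where $0<\delta\le\min(C,1)/6$. The last condition keeps $p$ away from the uniform density, at which the gradient vanishes. Here
\[
\Psi=\mu p^2=1+\|Q\|^2,\qquad D^*=2(Q-\|Q\|^2),\qquad L_1(Q)=\|Q\|^2-2Q(W).
\]
There is no $G$, and terms involving it are to be omitted.

\medskip
In both examples the gradient $D_0=D^*(P_0)$ satisfies $\|D_0\|_\infty\le K$ and $\sigma_0^2=P_0D_0^2\ge c$. We call an estimator efficient if it equals $\psi_0+P_nD_0+o_P(n^{-1/2})$.

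\subsection{HAL-MLE and HAL-TMLE}
The HAL-MLEs $Q_n$ and $G_n$ minimize $P_nL_1$ and $P_nL_2$ over $\mathcal Q$, up to a tolerance $1/n$. Let $H_n=1/\bar G_n$ in Example 1 and $H_n=Q_n$ in Example 2. The targeted update is
\[
Q_n^*=Q_n+\epsilon_nH_n,\qquad\epsilon_n\in\arg\min_{|\epsilon|\le1}P_nL_1(Q_n+\epsilon H_n).
\]
The HAL-TMLE is $\psi_n^*=P_n\bar Q_n^*$ in Example 1 and $\psi_n^*=1+\|Q_n^*\|^2$ in Example 2. Let $D_n^*$ be the gradient evaluated at $(Q_n^*,G_n,\psi_n^*)$. If $|\epsilon_n|<1$, the score equation gives $P_nD_n^*=0$. The Wald interval of level $1-\alpha$ is $\psi_n^*\pm z_{1-\alpha/2}\,\sigma_nn^{-1/2}$, with $\sigma_n^2=P_n(D_n^*)^2$.

\subsection{The nonparametric bootstrap}
Let $P_n^\#$ be the empirical measure of $n$ i.i.d.\ draws from $P_n$. The bootstrapped HAL-MLE is any $Q_n^\#\in\mathcal Q$ with
\[
P_n^\#L_1(Q_n^\#)\le P_n^\#L_1(Q_n)+1/n,
\]
and likewise for $G_n^\#$. This covers a complete refit, and also the refit of \citet{CvdL20} on the basis functions selected by $Q_n$. Repeating the targeting step with $P_n^\#$ gives $\epsilon_n^\#$, $Q_n^{\#*}$ and $\psi_n^{\#*}$. The percentile interval runs from the $\alpha/2$ to the $1-\alpha/2$ quantile of $\psi_n^{\#*}$ given the data.

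\section{Approximation of the HAL basis in high dimension}\label{s3}

\begin{definition}
For $0<\beta\le1$, let $N_\nu(\beta)$ be the smallest $N\ge1$ such that some $N$-dimensional subspace of $L^2(\nu)$ is within distance $\beta$ of every $\phi_u$.
\end{definition}

Fix $B,\kappa\ge1$. We call $\nu$ \emph{weakly dependent} if, for $W\sim\nu$ and all nonnegative $f_1,\ldots,f_d$,
\begin{equation}\label{weak}
E\prod_{j=1}^df_j(W_j)\le B\prod_{j=1}^d\{Ef_j(W_j)^\kappa\}^{1/\kappa}.
\end{equation}
Every product measure satisfies (\ref{weak}). So does a distribution with copula density at most $B$ and, by H\"older's inequality, an $m$-dependent sequence with $m+1\le\kappa$. It also holds for a Gaussian copula whose correlation matrix has largest eigenvalue at most $\kappa$ \citep[Theorem 1]{CDP15}.

\begin{theorem}\label{width}
Let $0<\beta\le1$.
\begin{enumerate}
\item[(a)] If $\nu$ is a product measure, then $N_\nu(\beta)\le e\,(e/\beta)^{2s_d}$, where $s_d=\log_2d+\log_2\log_2(8d)+30$.
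\item[(b)] If $\nu$ is weakly dependent, then $\log N_\nu(\beta)\le K\log(e/\beta)\log(ed/\beta)$.
\item[(c)] For every $\nu$, $\log N_\nu(\beta)\le Kd^{1/3}\log(e/\beta)\log(ed/\beta)$.
\end{enumerate}
\end{theorem}

Our risk bounds are expressed in terms of
\begin{equation}\label{rho}
\rho_n=\min\bigg[\Big(\frac dn\Big)^{1/2},\ \inf_{0<\beta\le1}\Big\{\beta\Big(\frac{d\log(e/\beta)}n\Big)^{1/2}+\frac{N_\nu(\beta)+(d\log n/\beta)^2}n\Big\}\bigg].
\end{equation}
Note that $\rho_n\ge(\log n)/n$.

\begin{corollary}\label{rates}
\begin{enumerate}
\item[(a)] If $\nu$ is a product measure and $d\ge d_0(\eta)$, then $\rho_n\le Kr_{n,d}(1/2-\eta)$.
\item[(b)] If $\nu$ is weakly dependent, then $\rho_n\le K\{r_{n,d}(c)+d^{-1/4}n^{-1/2}\}$.
\item[(c)] For every $\nu$, if $n\ge3$ and $d\le c(\log n)^3/(\log\log n)^6$, then $\rho_n\le Kn^{-1/2}(\log n)^{-9/4}$.
\end{enumerate}
\end{corollary}
Both results are proved in Appendix \ref{AA}.

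\section{The HAL-TMLE and its bootstrap in growing dimension}\label{s4}

\begin{theorem}\label{upper}
Consider either example and any $P_0\in\mathcal M_d$.

{\bf HAL-MLE and HAL-TMLE:} For every $t\ge1$, with probability at least $1-Ke^{-t}$,
\[
\|Q_n-Q_0\|^2+\|G_n-G_0\|^2+|\psi_n^*-\psi_0-P_nD_0|\le K(\rho_n+t/n).
\]

{\bf Bootstrapped HAL-TMLE:} With probability at least $1-K/n$ over the data and the bootstrap sample,
\[
|\psi_n^{\#*}-\psi_n^*-(P_n^\#-P_n)D_0|\le K\rho_n\log^2n .
\]

{\bf Finite sample coverage:} If $I_n$ is the Wald or the percentile interval, then
\[
|P_0(\psi_0\in I_n)-(1-\alpha)|\le Kn^{1/2}\rho_n\log^2n .
\]
\end{theorem}

The proof is in Appendices \ref{AB} and \ref{AC}. Of the HAL-MLE it uses only that $Q_n\in\mathcal Q$ and $P_nL_1(Q_n)\le P_nL_1(Q_0)+1/n$, and similarly for $G_n$. The two expansions therefore also hold for a data adaptive variation bound, on the event that this bound lies between the true norm and $C$.

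\begin{corollary}\label{valid}
Let $n\to\infty$ and $d=d_n$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\nu$ is a product measure and $\theta\le1/2-\eta$;
\item[(b)] $\nu$ is weakly dependent and $\theta\le c$;
\item[(c)] $\nu$ is arbitrary and $d\le c(\log n)^3/(\log\log n)^6$.
\end{enumerate}
Then, uniformly over such $P_0\in\mathcal M_d$, the HAL-MLEs have error $o_P(n^{-1/4})$, the HAL-TMLE is efficient, and the coverage of both intervals tends to $1-\alpha$.
\end{corollary}

To see this, note that appending constant coordinates to $W$ preserves $N_\nu$ and the assumption on $\nu$, and does not decrease $\rho_n$. In cases (a) and (b) we may thus bound $\rho_n$ at the largest permitted $d$. There Corollary \ref{rates} and (\ref{rate}) give $n^{1/2}\rho_n\le Ke^{-c\sqrt{\log n}}$. Together with Corollary \ref{rates}(c), this shows that $n^{1/2}\rho_n\log^2n\to0$ in all three cases.

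\section{Lower bounds for all estimators and confidence intervals}\label{s5}

Let $\mathcal M_d^\mu$ consist of the distributions in $\mathcal M_d$ with $\nu=\mu$. In Example 2 this is the whole model. The next two theorems apply to both examples. They hold for $n\ge n_0$ and
\begin{equation}\label{range}
(\log n)^{a_0}\le d\le n,
\end{equation}
where $a_0$ and $n_0$ depend only on $\eta$.

\subsection{Nuisance functions}
\begin{theorem}\label{lowQ}
For every estimator $\tilde Q_n$ and every $x>0$,
\[
\sup_{P_0\in\mathcal M_d^\mu}P_0\big\{\|\tilde Q_n-Q_0\|^2\ge x\,r_{n,d}(1/2+\eta)\big\}\ge1-Kx-Kd^{-1/2}.
\]
\end{theorem}
The HAL-MLE has squared error $O_P(r_{n,d}(1/2-\eta))$, so the constant $1/2$ cannot be improved on either side. In particular, a nuisance error of $o_P(n^{-1/4})$ is attainable for $\theta\le1/2-\eta$ and unattainable for $\theta\ge1/2+\eta$.

\subsection{Target parameter}
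\begin{theorem}\label{lowpsi}
{\bf Estimation:} For every estimator $\tilde\psi_n$,
\[
\sup_{P_0\in\mathcal M_d^\mu}P_0\big\{|\tilde\psi_n-\psi_0|\ge c\,r_{n,d}(3+\eta)\big\}\ge1/2-Kd^{-1/2}.
\]

{\bf Confidence intervals:} There is a $P_*\in\mathcal M_d^\mu$ such that every interval with coverage at least $1-\alpha$ throughout $\mathcal M_d^\mu$ has length at least $c\,r_{n,d}(3+\eta)$, with $P_*$-probability at least $1-2\alpha-Kd^{-1/2}$. In Example 1, $P_*$ has $Q=G=0$.
\end{theorem}

By (\ref{rate}), uniform root-$n$ inference is impossible once $\theta$ stays above $3$. With Corollary \ref{valid}, this places the critical dimension for weakly dependent covariates at $\log d\asymp\sqrt{\log n}$. In Example 1 the length bound applies where both nuisance functions have variation norm zero, so no data adaptive choice of the variation bound avoids it.

If $n^\eta\le d\le n$, then $r_{n,d}(3+\eta)\asymp(d/n)^{1/2}$. In that range the minimax rate for $\psi_0$ over all of $\mathcal M_d$ is exactly $(d/n)^{1/2}$, and the HAL-TMLE attains it.

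The conclusions for Example 1 carry over to the average treatment effect, when both outcome regressions satisfy the variation bound. For the upper bounds one subtracts the expansions for the two arms. In the lower bounds the regression in the control arm is constant.

\section{The exact threshold for the integral of the square of the density}\label{s6}

In Example 2 the reference measure is a product, so Corollary \ref{valid}(a) covers the whole model. The next theorem is its converse.

\begin{theorem}\label{fail}
In Example 2, let $\theta\ge1/2+\eta$ and $d\le n^{1-\eta}$. There is a sequence of distributions $P_0\in\mathcal M_d$ along which $n^{1/2}(\psi_n^*-\psi_0)\to\infty$ in probability, and the coverage of both the Wald and the percentile interval tends to zero.
\end{theorem}

The two intervals thus have the same critical dimension, $\log_2d\sim(\frac12\log_2n)^{1/2}$. A correction by a second-order $U$-statistic, in the manner of \citet{L96}, does move the threshold.

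\begin{theorem}\label{second}
In Example 2, let $\theta\le1-\eta$. The estimator $\tilde\psi_n$ defined in (\ref{secest}) satisfies
\[
\sup_{P_0\in\mathcal M_d}n^{1/2}E|\tilde\psi_n-\psi_0-P_nD_0|\to0 .
\]
\end{theorem}
Both theorems are proved in Appendix \ref{AE}.

\section{Discussion}\label{s7}

A fixed bound on the sectional variation norm supports efficient inference in far higher dimension than the factor $(\log n)^d$ suggests, but not in any polynomial dimension. Below the threshold of Corollary \ref{valid}, the bootstrap is valid with an explicit coverage bound. In Example 2 the percentile bootstrap breaks down at the same threshold as the Wald interval, whereas a second-order correction goes further. This gives a reason, in terms of dimension, to pursue higher order methods such as that of \citet{vdLWL21}. Theorem \ref{fail} does not cover the widened interval with plateau selection proposed by \citet{CvdL20}, although Theorem \ref{lowpsi} does.

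Several questions remain open. In Example 2, we locate the critical value of $\theta$ for the best estimator only between $1$ and $3$. In Example 1 we have not shown that the HAL-TMLE itself fails as soon as $\theta>1/2$. For arbitrarily dependent covariates there is a gap between $(\log n)^{3-o(1)}$ and $\exp\{O(\sqrt{\log n})\}$.

Finally, the results concern the empirical risk minimizer with $C$ fixed. They do not address computation, and the constants are too crude to prescribe a largest $d$ for a given sample size.

\begin{thebibliography}{99}\small
\bibitem[Bartlett et~al.(2005)]{BBM05} P.~Bartlett, O.~Bousquet and S.~Mendelson. Local Rademacher complexities. \emph{Ann. Statist.} 33, 2005.
\bibitem[Benkeser and van~der Laan(2016)]{BvdL16} D.~Benkeser and M.~van der Laan. The highly adaptive lasso estimator. \emph{Proc. IEEE DSAA}, 2016.
\bibitem[Bibaut and van~der Laan(2019)]{BvdL19} A.~Bibaut and M.~van der Laan. Fast rates for empirical risk minimization over c\`adl\`ag functions with bounded sectional variation norm. arXiv:1907.09244, 2019.
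\bibitem[Bilyk et~al.(2026)]{BNU26} D.~Bilyk, S.~Neumayer and T.~Ullrich. The small ball problem for the Brownian sheet: sharp bounds via entropy numbers in $L_\infty$. arXiv:2611.09495, 2026.
\bibitem[Blei et~al.(2007)]{BGL07} R.~Blei, F.~Gao and W.~Li. Metric entropy of high dimensional distributions. \emph{Proc. Amer. Math. Soc.} 135, 2007.
\bibitem[Bousquet(2002)]{B02} O.~Bousquet. A Bennett concentration inequality and its application to suprema of empirical processes. \emph{C. R. Math.} 334, 2002.
\bibitem[Cai and van~der Laan(2020)]{CvdL20} W.~Cai and M.~van der Laan. Nonparametric bootstrap inference for the targeted highly adaptive LASSO estimator. \emph{Int. J. Biostat.} 16, 2020. arXiv:1905.10299.
\bibitem[Chen et~al.(2015)]{CDP15} W.-K.~Chen, N.~Dafnis and G.~Paouris. Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. \emph{Adv. Math.} 280, 2015.
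\bibitem[Diakonikolas et~al.(2025)]{DKR25} I.~Diakonikolas, D.~Kane and L.~Ren. Faster algorithms for agnostically learning disjunctions and their implications. arXiv:2504.15244, 2025.
\bibitem[Dirksen(2015)]{D15} S.~Dirksen. Tail bounds via generic chaining. \emph{Electron. J. Probab.} 20, 2015.
\bibitem[Even et~al.(1998)]{EGLNV98} G.~Even, O.~Goldreich, M.~Luby, N.~Nisan and B.~Veli\v ckovi\'c. Efficient approximation of product distributions. \emph{Random Structures Algorithms} 13, 1998.
\bibitem[Fang et~al.(2021)]{FGS21} B.~Fang, A.~Guntuboyina and B.~Sen. Multivariate extensions of isotonic regression and total variation denoising via entire monotonicity and Hardy--Krause variation. \emph{Ann. Statist.} 49, 2021.
\bibitem[Gill et~al.(1995)]{GLW95} R.~Gill, M.~van der Laan and J.~Wellner. Inefficient estimators of the bivariate survival function for three models. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 31, 1995.
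\bibitem[Gnewuch and Wo\'zniakowski(2011)]{GW11} M.~Gnewuch and H.~Wo\'zniakowski. Quasi-polynomial tractability. \emph{J. Complexity} 27, 2011.
\bibitem[Haussler(1995)]{H95} D.~Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{J. Combin. Theory A} 69, 1995.
\bibitem[Ki and Guntuboyina(2026)]{KG26} D.~Ki and A.~Guntuboyina. What functions does XGBoost learn? arXiv:2601.05444, 2026.
\bibitem[Laurent(1996)]{L96} B.~Laurent. Efficient estimation of integral functionals of a density. \emph{Ann. Statist.} 24, 1996.
\bibitem[Munch et~al.(2024)]{MGLR24} A.~Munch, T.~Gerds, M.~van der Laan and H.~Rytgaard. Estimating conditional hazard functions and densities with the highly-adaptive lasso. arXiv:2404.11083, 2024.
\bibitem[Perry et~al.(2020)]{PWB20} A.~Perry, A.~Wein and A.~Bandeira. Statistical limits of spiked tensor models. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 56, 2020.
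\bibitem[Robins et~al.(2009)]{RTLV09} J.~Robins, E.~Tchetgen Tchetgen, L.~Li and A.~van der Vaart. Semiparametric minimax rates. \emph{Electron. J. Stat.} 3, 2009.
\bibitem[van~der Laan(2017)]{vdL17} M.~van der Laan. A generally efficient targeted minimum loss based estimator based on the highly adaptive lasso. \emph{Int. J. Biostat.} 13, 2017.
\bibitem[van~der Laan and Rubin(2006)]{vdLR06} M.~van der Laan and D.~Rubin. Targeted maximum likelihood learning. \emph{Int. J. Biostat.} 2, 2006.
\bibitem[van~der Laan et~al.(2021)]{vdLWL21} M.~van der Laan, Z.~Wang and L.~van der Laan. Higher order targeted maximum likelihood estimation. arXiv:2101.06290, 2021.
\bibitem[Yang and Barron(1999)]{YB99} Y.~Yang and A.~Barron. Information-theoretic determination of minimax rates of convergence. \emph{Ann. Statist.} 27, 1999.
\end{thebibliography}

\appendix
\section*{Appendix.}

Let $\Rn f=n^{-1}\sum_i\xi_if(W_i)$, with independent random signs $\xi_i$. In both examples the distribution of $W$ is at most $(1+C)\nu$. Besides symmetrization, contraction and the Berry--Esseen theorem, we use four standard facts.

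\begin{enumerate}
\item[(F1)] Orthants have VC dimension at most $d$. Their $L^2$ covering numbers at radius $x\le1$, under any probability measure, are therefore at most $(K/x)^{2d}$ \citep{H95}. By chaining, $E\sup_u|\Rn\phi_u|\le K(d/n)^{1/2}$.
\item[(F2)] Let $\mathcal G\ni0$ be a finite class with $L^2(P_0)$ covering numbers $\mathcal N(x)$. Bernstein's inequality and chaining \citep[Theorem 3.5]{D15} give
\[
E\max_{g\in\mathcal G}|\Rn g|\le Kn^{-1/2}\int_0^\infty\sqrt{\log\mathcal N(x)}\,dx+Kn^{-1}\max_{g\in\mathcal G}\|g\|_\infty\log|\mathcal G| .
\]
\item[(F3)] Let $I\subset\{1,\ldots,n\}$ and $Z=\sup_h|n^{-1}\sum_{i\in I}\{h(O_i)-P_0h\}|$, where $|h|\le K$ and $P_0h^2\le Kr^2$. Then $Z\le2EZ+K(r\sqrt{t/n}+t/n)$ with probability at least $1-e^{-t}$ \citep{B02}.
\item[(F4)] (Fano) If $M\ge2$ distributions each have Kullback--Leibler divergence at most $\mathcal K$ from a common distribution, then any rule for identifying them has maximal error probability at least $1-(\mathcal K+\log2)/\log M$.
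\end{enumerate}

We also need a discretization. Given an integer $q$, take in each coordinate the open and closed upper half-lines starting at the marginal $i/q$-quantiles of $\nu$, $0<i<q$, together with the whole line and the empty set. These at most $2q$ nested sets are the \emph{grid half-lines}. A \emph{grid orthant} is the indicator of a product of $d$ grid half-lines. It is either zero or a pointwise limit of functions $\phi_u$. For every $u$ there are grid orthants with
\begin{equation}\label{grid}
\phi^-\le\phi_u\le\phi^+,\qquad\nu(\phi^+-\phi^-)\le d/q .
\end{equation}

\section{Proof of Theorem \ref{width} and Corollary \ref{rates}}\label{AA}

{\bf Proof of Theorem \ref{width}(a):}
We may assume $\nu=\mu$. Indeed, write $W$ as the coordinatewise quantile transform of $U\sim\mu$. Then $\phi_u(W)=\phi_{u'}(U)$ almost surely for some $u'$. Conditional expectation given $W$ therefore maps an approximating space for $\mu$ to one for $\nu$.

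Expand the function $I(\,\cdot\ge x)$ on $[0,1]$ in the Haar basis. The constant has coefficient $1-x$. Let $c_J(x)$ be the coefficient for the dyadic interval $J=[i2^{-l},(i+1)2^{-l})$. It vanishes unless $x\in J$, and
\[
c_J(x)^2\le\min(2^lx^2,2^{-l}),\qquad\sum_Jc_J(x)^2=x(1-x).
\]
Write $s=s_d$. Give the constant function weight $1$, and give $J$ the weight
\[
\omega_J=b_0z_J^{2/s},\qquad z_J=1+i+2^l/d,\qquad b_0=\frac2{1+20/s}\in[1,2].
\]
Put $y=x+1/d$. If $x\in J$, then $z_J-1\le2^ly$, and concavity gives
\[
z_J^{2/s}\le1+\frac4s(z_J^{1/2}-1)\le1+\frac4s(2^ly)^{1/2}.
\]
Summing two geometric series,
\[
\sum_l\min(2^ly^2,2^{-l})(2^ly)^{1/2}=y\sum_l\min\{(2^ly)^{3/2},(2^ly)^{-1/2}\}\le5y .
\]
Hence, for all $x\in[0,1]$,
\begin{equation}\label{one}
(1-x)^2+\sum_J\omega_Jc_J(x)^2\le(1-x)^2+b_0\{x(1-x)+20y/s\}\le1+2/d .
\end{equation}
Moreover $\sum_Jz_J^{-2}\le\sum_{l\ge0}2/(1+2^l/d)\le2\log_2(8d)$ and $b_0^{-s}\le e^{20}2^{-s}$. Since $2e^{20}<2^{30}$,
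\begin{equation}\label{two}
1+\sum_J\omega_J^{-s}\le1+1/d .
\end{equation}

Let $(e_a)$ be the tensor product basis of $L^2(\mu)$, with product weights $\omega_a$. Multiplying (\ref{one}) and (\ref{two}) over the coordinates yields
\[
\sup_u\sum_a\omega_a\ip{\phi_u}{e_a}^2\le e^2,\qquad\sum_a\omega_a^{-s}\le e .
\]
By the first inequality, the span of the $e_a$ with $\omega_a\le e^2/\beta^2$ is within $\beta$ of every $\phi_u$. By the second, its dimension is at most $e(e/\beta)^{2s}$. $\Box$

\medskip
For parts (b) and (c) take $q=\lceil4d/\beta^2\rceil$. By (\ref{grid}) it suffices to approximate each grid orthant $\phi$ within $\beta/2$. Write $\phi=I(Z=0)$ with $Z=\sum_jz_j$, where $z_j$ indicates that $w_j$ lies outside the $j$-th half-line of $\phi$. Let $\mathcal P_D$ be the space of polynomials of degree at most $D$ in the indicators of all grid half-lines. Then $\dim\mathcal P_D\le(2qd+1)^D$, and $\log(2qd+2)\le K\log(ed/\beta)$.

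\medskip\noindent{\bf Proof of Theorem \ref{width}(b):}
Let $\ell=\log(4B/\beta^2)$ and $\lambda=\nu Z$. Condition (\ref{weak}) gives
\[
\|\phi\|^2\le Be^{-\lambda/\kappa},\qquad\nu9^Z\le B\exp(9^\kappa\lambda/\kappa).
\]
If $\lambda\ge\kappa\ell$, the zero function is within $\beta/2$ of $\phi$. Otherwise we use the Bonferroni inequality
\[
\Big|\phi-\sum_{i<D}(-1)^i\binom Zi\Big|\le\binom ZD\le2^{-D}3^Z .
\]
The squared norm of the right side is at most $4^{-D}B\exp(9^\kappa\ell)$. This is at most $\beta^2/4$ for $D=\lceil(9^\kappa+1)\ell\rceil$, so $\mathcal P_D$ is an approximating space. $\Box$

\medskip\noindent{\bf Proof of Theorem \ref{width}(c):}
Let $\pi=d^{-1/3}/2$. Start from $\Omega=[0,1]^d$, and repeat the following step while $\nu(\Omega)>\beta^2/16$.
\begin{itemize}
\item If $\nu(z_j=1\mid\Omega)>\pi$ for some $j$, remove $\{z_j=1\}$ from $\Omega$. On the removed set, $\phi=0$.
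\item Otherwise, let $z_j^\Omega$ be the indicator of the complement of the smallest grid half-line in coordinate $j$ for which $\nu(z_j^\Omega=1\mid\Omega)\le\pi$. Then $z_j\le z_j^\Omega$. Remove $\Omega'=\Omega\cap\{\sum_jz_j^\Omega\le d^{2/3}\}$. On this set $Z\le d^{2/3}$, and Markov's inequality gives $\nu(\Omega')\ge\nu(\Omega)/2$.
\end{itemize}
Each step multiplies $\nu(\Omega)$ by at most $1-\pi$, so there are at most $J=\lceil\pi^{-1}\log(16/\beta^2)\rceil$ steps. The set $\Omega'$ is determined by $\Omega$, so each step has at most $2qd+1$ possible outcomes. As $\phi$ varies, all the sets $\Omega'$ that occur therefore belong to one family of size at most $(2qd+2)^J$.

A rescaled Chebyshev polynomial $T$ of degree $D\le Kd^{1/3}\log(e/\beta)$ satisfies $T(0)=1$ and $|T|\le\beta/4$ on $[1,d^{2/3}]$. Sum $I_{\Omega'}T(Z)$ over the disjoint sets $\Omega'$ removed for $\phi$. The sum differs from $\phi$ by at most $\beta/4$ outside the final $\Omega$, and by at most $1$ on it. It is thus within $\beta/2$ of $\phi$ in norm. It belongs to the span of the spaces $I_{\Omega'}\mathcal P_D$ over the whole family, which has dimension at most $(2qd+2)^{J+D}$. $\Box$

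\medskip\noindent{\bf Proof of Corollary \ref{rates}:}
(a) Let $x=\log n/(2s_d+1)$. We claim that $\rho_n\le K\{d(1+x)/n\}^{1/2}e^{-x/2}$. For $x\le2$ this follows from $\rho_n\le(d/n)^{1/2}$. For $x>2$ we have $d\le n^{1/4}$ and $e^x\le n^{1/60}$. Take $\beta=e^{1-x/2}$. Then $N_\nu(\beta)/n\le e\,n^{-1/2}e^{-x/2}$ and $(d\log n/\beta)^2/n\le K(d/n)^{1/2}e^{-x/2}$, which proves the claim. The result follows because $(1+x)^{1/2}\le Ke^{\eta x/2}$ and $s_d/\log_2d\to1$.

(b) Let $c_1$ be a small constant. If $d>n^{c_1}$, then $(d/n)^{1/2}\le Kr_{n,d}(c)$. Otherwise take $\beta=\max(1/d,n^{-c_1/\log d})$. Then $\log N_\nu(\beta)\le K(\log d+c_1\log n)\le\frac14\log n$ and $(d\log n/\beta)^2\le Kn^{1/4}$. Hence $\rho_n\le K\beta^{3/4}(d/n)^{1/2}+Kn^{-3/4}$, which gives the stated bound.

(c) Take $\beta=(\log n)^{-4}$. For small $c$ and large $n$ we have $N_\nu(\beta)\le n^{1/4}$, and the bound follows from (\ref{rho}). $\Box$

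\section{Empirical process bounds that are explicit in the dimension}\label{AB}

Put $C'=3C+1+e^C$.

\begin{lemma}\label{rad}
Let $0<\beta\le1$ and $N=N_\nu(\beta)$. There are bounded functions $e_1,\ldots,e_N$ such that the operator $\Sm f=\sum_i\ip f{e_i}e_i$ satisfies $0\preceq\Sm\preceq\mathrm{Id}$ and
\begin{equation}\label{resid}
E\sup_u|\Rn(\phi_u-\Sm\phi_u)|\le K\beta\Big(\frac{d\log(e/\beta)}n\Big)^{1/2}+K\frac{N^{1/2}d\log n}{\beta n}.
\end{equation}
Moreover, for all $r>0$,
\begin{equation}\label{local}
E\sup\{|\Rn f|:f\in\F_d(C'),\ \|f\|\le r\}\le K(r\rho_n^{1/2}+\rho_n).
\end{equation}
\end{lemma}
{\bf Proof:}
Let $\tilde e_1,\ldots,\tilde e_N$ be an orthonormal basis of the approximating space, and let $\Pi$ be the projection onto it. The set $\Omega=\{\sum_i\tilde e_i^2\le N/\beta^2\}$ has $\nu(\Omega^c)\le\beta^2$. Put $e_i=I_\Omega\tilde e_i$, so that $\Sm f=I_\Omega\Pi(I_\Omega f)$. Then $0\preceq\Sm\preceq\mathrm{Id}$, and $\|\Sm f\|_\infty\le\|f\|N^{1/2}/\beta$ by the Cauchy--Schwarz inequality.

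Take $q=n^2$. For a grid orthant $\phi$, the function
\[
\phi-\Sm\phi=I_{\Omega^c}\phi+I_\Omega(\phi-\Pi\phi)+I_\Omega\Pi(I_{\Omega^c}\phi)
\]
has norm at most $3\beta$ and supremum norm at most $2N^{1/2}/\beta$. There are at most $(2q)^d$ such functions. Since $\mathrm{Id}-\Sm$ is a contraction, they inherit the covering bound in (F1). Thus (F2) gives (\ref{resid}) for the supremum over grid orthants.

For general $u$, (\ref{grid}) gives
\[
|(\phi_u-\Sm\phi_u)-(\phi^--\Sm\phi^-)|\le\phi^+-\phi^-+(Nd)^{1/2}/(\beta n).
\]
Each count $nP_n(\phi^+-\phi^-)$ is binomial with mean at most $K$, so its exponential moment is at most $K$. There are at most $(2q)^{2d}$ brackets, so the largest count has expectation at most $Kd\log n$. This proves (\ref{resid}).

Now write $f=\Sm f+\int(\phi_u-\Sm\phi_u)\,dm_f(u)$. If $\|f\|\le r$, then $|\Rn\Sm f|\le r\{\sum_i(\Rn e_i)^2\}^{1/2}$, whose expectation is at most $Kr(N/n)^{1/2}$. Combine this with (\ref{resid}) and $N^{1/2}d\log n/\beta\le N+(d\log n/\beta)^2$, and optimize over $\beta$. This gives (\ref{local}) when the minimum in (\ref{rho}) equals its second entry. Otherwise (\ref{local}) follows from (F1). $\Box$

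\begin{lemma}\label{offset}
Let $h_f(O)=\Gamma(O,f(W))$, where $\Gamma(o,0)=0$ and $\Gamma(o,\cdot)$ is $K$-Lipschitz on $[-C',C']$. Fix $c_0\in(0,1]$. The inequality
\begin{equation}\label{off}
|(\mathbb P-P_0)h_f|\le c_0\|f\|^2+K\Delta/c_0\quad\mbox{for all }f\in\F_d(C')
\end{equation}
holds
\begin{enumerate}
\item[(i)] for $\mathbb P=P_n$ and $\Delta=\rho_n+t/n$, with probability at least $1-e^{-t}$;
\item[(ii)] for $\mathbb P=P_n^\#$ and $\Delta=\rho_n\log^2n$, with probability at least $1-K/n$.
\end{enumerate}
\end{lemma}
{\bf Proof:}
For $I\subset\{1,\ldots,n\}$ and $r>0$, let
\[
Z=\sup_{f\in\F_d(C')}\frac{|n^{-1}\sum_{i\in I}\{h_f(O_i)-P_0h_f\}|}{\max(1,\|f\|^2/r^2)} .
\]
By Jensen's inequality, a Rademacher average over $I$ is at most the one over all indices. Apply symmetrization, contraction and (\ref{local}) on $\{\|f\|\le r\}$ and on the shells $2^{j-1}r<\|f\|\le2^jr$. This gives
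\[
EZ\le K\sum_{j\ge0}4^{-j}(2^jr\rho_n^{1/2}+\rho_n)\le K(r\rho_n^{1/2}+\rho_n).
\]
By (F3), with probability at least $1-e^{-t}$ we have $Z\le K_1(r\Delta^{1/2}+\Delta)$, where $\Delta=\rho_n+t/n$ and $K_1\ge1$ is a constant. For $r=2K_1\Delta^{1/2}/c_0$ this gives $Z\le c_0r^2$, and so
\begin{equation}\label{layer}
\Big|\frac1n\sum_{i\in I}\{h_f(O_i)-P_0h_f\}\Big|\le c_0\|f\|^2+4K_1^2(\rho_n+t/n)/c_0\quad\mbox{for all }f .
\end{equation}
Taking $I=\{1,\ldots,n\}$ proves (i).

For (ii), let $M_i$ be the number of times that $O_i$ is resampled. These counts are independent of the data. With $J=\lceil2\log n\rceil$, we have $P(\max_iM_i>J)\le K/n$. Outside this event, $(P_n^\#-P_0)h_f$ is the total of the $J$ sums in (\ref{layer}) with $I=\{i:M_i\ge l\}$, $l=1,\ldots,J$. Condition on the counts, and apply (\ref{layer}) to each sum with $t=2\log n$ and with $c_0/J$ in place of $c_0$. $\Box$

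\section{Proof of Theorem \ref{upper}}\label{AC}

Let $(\mathbb P,\Delta)$ be either pair in Lemma \ref{offset}. We apply that lemma to a fixed number of functions $\Gamma$ and work on the intersection of the resulting events. In the bootstrap case we also include the events for $P_n$ with $t=\log n$. All quantities to be bounded are at most $K$, so we may assume that $\Delta$ is below a small constant.

\paragraph{Rates of the HAL-MLE and its update:}
By (\ref{algebra}), $\vn{1+e^{-G}}\le1+e^C$ for $G\in\F_d(C)$. Hence $Q-Q_0\in\F_d(C')$ for each $Q\in\{Q_n,Q_n^*,Q_n^\#,Q_n^{\#*}\}$. For these $Q$, the mean $P_0\{L_1(Q)-L_1(Q_0)\}$ lies between $c\|Q-Q_0\|^2$ and $K\|Q-Q_0\|^2$. Up to a term that does not depend on $O$, the loss difference is of the form $h_{Q-Q_0}$. So (\ref{off}) with small $c_0$ gives
\[
c\|Q-Q_0\|^2-K\Delta\le\mathbb P\{L_1(Q)-L_1(Q_0)\}\le K\|Q-Q_0\|^2+K\Delta .
\]
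Since $P_nL_1(Q_n^*)\le P_nL_1(Q_n)\le P_nL_1(Q_0)+1/n$, the left inequality shows that $Q_n$ and $Q_n^*$ have squared error at most $K\Delta$. The right inequality then gives $P_n^\#\{L_1(Q_n)-L_1(Q_0)\}\le K\Delta$. The left one, now for $P_n^\#$, shows that $Q_n^\#$ and $Q_n^{\#*}$ have squared error at most $K\Delta$. The same argument applies to $G_n$ and $G_n^\#$.

Next, $|\epsilon_n|\,\|H_n\|=\|Q_n^*-Q_n\|\le K\Delta^{1/2}$ and $\|H_n\|\ge c$. Therefore $|\epsilon_n|<1$, and likewise $|\epsilon_n^\#|<1$.

\paragraph{Expansion of the HAL-TMLE:}
Write $(Q,G,\psi)$ for $(Q_n^*,G_n,\psi_n^*)$ or its bootstrap version. In Example 1 put $H=1/\bar G$. The score equation gives $\psi=\mathbb P\{AH(Y-\bar Q)+\bar Q\}$, so that
\[
\psi-\psi_0-\mathbb PD_0=\mathbb P\{A(H-H_0)(Y-\bar Q_0)\}+\mathbb P\{(1-AH_0)(\bar Q-\bar Q_0)\}-\mathbb P\{A(H-H_0)(\bar Q-\bar Q_0)\}.
\]
The first two integrands have $P_0$-mean zero and are of the forms $h_{G-G_0}$ and $h_{Q-Q_0}$. The third is bounded by $K\{(G-G_0)^2+(Q-Q_0)^2\}$. Thus (\ref{off}) bounds each of the three terms by $K\Delta$.

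In Example 2 the score equation gives $\mathbb PQ=\|Q\|^2$, and hence
\begin{equation}\label{ident}
\psi=1-\mathbb PL_1(Q),\qquad\mbox{while}\qquad\psi_0+\mathbb PD_0=1-\mathbb PL_1(Q_0).
\end{equation}
We have already bounded the difference by $K\Delta$. This proves the first assertion. The second follows by subtracting the expansions for $P_n^\#$ and $P_n$.

\paragraph{Coverage:}
Let $\tau_n=n^{1/2}\rho_n\log^2n$, which we may assume to be small. Note that $\{(\log n)/n\}^{1/2}\le\rho_n^{1/2}\le K\tau_n$, and that
\[
|D_n^*-D_0|\le K(|Q_n^*-Q_0|+|G_n-G_0|+|\psi_n^*-\psi_0|).
\]
Apply Hoeffding's inequality to $P_nD_0$ and $P_nD_0^2$, and (\ref{off}) with $t=\log n$ to the squared errors. With probability at least $1-K/n$, both $\sigma_n$ and the empirical standard deviation of $D_0$ are then within $K\tau_n$ of $\sigma_0$.

By Markov's inequality, outside an event of probability $Kn^{-1/2}$ the bootstrap expansion fails with conditional probability at most $n^{-1/2}$. The Berry--Esseen theorem, applied given the data, then shows that the conditional distribution function of $n^{1/2}(\psi_n^{\#*}-\psi_n^*)$ is uniformly within $K\tau_n$ of that of $N(0,\sigma_0^2)$. So with probability at least $1-K\tau_n$, the endpoints of either interval are within $K\tau_nn^{-1/2}$ of
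\[
\psi_0+P_nD_0\pm z_{1-\alpha/2}\,\sigma_0n^{-1/2}.
\]
The Berry--Esseen theorem for $P_nD_0$ completes the proof. $\Box$

\section{Proofs of the lower bounds}\label{AD}

Here $\nu=\mu$, and $a_0$ and $n_0$ in (\ref{range}) are taken sufficiently large.

\subsection{A submodel common to both examples}
Let $b=\min(C,1)/18$. Call $g$ \emph{admissible} if it depends only on $w_2,\ldots,w_d$, $\mu g=0$ and $\vn g\le b$. We define $P_g$ by $dP_g/dP_*=1+g(W)\zeta$, with $P_*$ and $\zeta$ as follows.

In Example 1, under $P_*$ the variables $A$ and $Y$ are independent fair coins, independent of $W\sim\mu$, and $\zeta=2AY-(1-A)$. Then
\[
Q_g=\log(1+2g),\qquad G_g=\log\frac{1+g}{1-g},\qquad\Psi(P_g)=\frac12-\frac12\int\frac{g^2}{1+g}\,d\mu .
\]
By (\ref{algebra}) and the power series of the logarithm, $Q_g$ and $G_g$ have variation norm at most $4b\le C$.

In Example 2, $P_*$ has density $1+Q_*$ with $Q_*=6b\{I(w_1\ge1/2)-1/2\}$, and $\zeta=1$. Then $Q_g=Q_*+(1+Q_*)g$ satisfies $\vn{Q_g}\le11b$, $|Q_g|\le1/4$ and $\|Q_g\|\ge\|Q_*\|=3b\ge\delta$. Also $\Psi(P_g)=\Psi(P_*)(1+\|g\|^2)$.

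In both cases $P_g\in\mathcal M_d^\mu$. With $v=P_*\zeta^2\le3/2$, we have
\begin{equation}\label{sub}
P_*\Big(\frac{dP_g}{dP_*}\frac{dP_{g'}}{dP_*}\Big)=1+v\ip g{g'},\quad\|Q_g-Q_{g'}\|\ge\|g-g'\|,\quad|\Psi(P_g)-\Psi(P_*)|\ge\frac{\|g\|^2}3.
\end{equation}

\subsection{A building block}
Take $2m$ coordinates, labelled $(i,\pm1)$ for $i\le m$, and put $X_{i,\pm1}=I(w_{i,\pm1}\ge1-2^{-1/m})$. For $\gamma\in\{-1,1\}^m$ define
\[
F_\gamma=\frac12\Big(\prod_iX_{i,\gamma_i}-\prod_iX_{i,-\gamma_i}\Big).
\]
Then $\vn{F_\gamma}\le1$, $\mu F_\gamma=0$ and $F_{-\gamma}=-F_\gamma$. If $y=\gamma\cdot\gamma'/m$, the products $\prod_iX_{i,\gamma_i}$ and $\prod_iX_{i,\gamma_i'}$ have inner product $2^{(y-3)/2}$. Therefore
\begin{equation}\label{kernel}
\ip{F_\gamma}{F_{\gamma'}}=\frac{\Lambda(y)}8,\qquad\Lambda(y)=\frac{2^{y/2}-2^{-y/2}}{2^{1/2}-2^{-1/2}} .
\end{equation}
The function $\Lambda$ is odd, and $|\Lambda(y)|\le|y|$ on $[-1,1]$ by convexity. In terms of the Hamming distance $d_H$,
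\begin{equation}\label{ham}
\|F_\gamma-F_{\gamma'}\|^2=\frac{1-\Lambda(y)}4\ge\frac{1-y}8=\frac{d_H(\gamma,\gamma')}{4m}.
\end{equation}

\subsection{Proof of Theorem \ref{lowQ}}
Set
\begin{gather*}
m=\Big\lfloor\frac{d-1}3\Big\rfloor,\qquad k=1+\Big\lceil\frac{(1+\eta)\log n}{2\log d}\Big\rceil,\qquad\omega=\frac{2^{-k}}{2e^2\sqrt k},\\
L=\Big\lceil\Big(\frac{n\omega k}m\Big)^{1/2}\Big\rceil,\qquad R=\Big(\frac{\omega m}{kn}\Big)^{1/2}.
\end{gather*}
Then $R\ge c(d/n)^{1/2}2^{-k/2}k^{-3/4}\ge c\,r_{n,d}(1/2+\eta)$. We also have $n\omega k/m\ge c$, because $k$ is bounded if $d>n^{1/2}$ and $2^k\le n^{1/2}$ otherwise. Consequently
\begin{equation}\label{LR}
\omega/L\ge cR,\qquad Lm/k\ge\max(nR,d^{1/2}).
\end{equation}

\paragraph{Orthants with orthogonal interactions:}
Let $t=k^2$. A $t$-subset of $\{1,\ldots,m\}$ shares $k$ or more elements with at most $\binom tk\binom{m-k}{t-k}$ $t$-subsets. Greedy selection therefore yields at least
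\[
\binom mk\Big/\binom tk^2\ge\Big(\frac m{e^2k^3}\Big)^k\ge d^{k/(1+\eta)}\ge n^{1/2}\ge L
\]
$t$-subsets whose pairwise intersections have fewer than $k$ elements. The second inequality uses $k\le K\log n$ and (\ref{range}). Keep $L$ of them, $S_1,\ldots,S_L$, and regard them as subsets of a block of $m$ coordinates among $w_2,\ldots,w_d$.

Let $U_j=I(w_j\ge1/(2k))$, with mean $p=1-1/(2k)$, and let $\varphi_a=\prod_{j\in S_a}U_j$. Project $\varphi_a$ onto the span of the products $\prod_{j\in S}(U_j-p)$ with $|S|=k$. The result is
\[
p^{t-k}\sum_{S\subset S_a,\,|S|=k}\ \prod_{j\in S}(U_j-p).
\]
No $k$-set lies in two of the $S_a$, so these projections are mutually orthogonal. Each has squared norm
\[
\binom tk(1-p)^kp^{2t-k}\ge\frac{(k/2)^k}{2\,k!}\,e^{-k-1}\ge\omega .
\]
Here we used $\binom tk\ge t^k/(2\,k!)$, $p^{2t}\ge e^{-k-1}$ and $k!\le e\sqrt k\,(k/e)^k$.

\paragraph{A global packing:}
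Place the functions $F_\gamma$ on $2m$ further coordinates among $w_2,\ldots,w_d$. For $\gamma=(\gamma_1,\ldots,\gamma_L)\in\{-1,1\}^{Lm}$ put $f_\gamma=L^{-1}\sum_a\varphi_aF_{\gamma_a}$. Then $\vn{f_\gamma}\le1$ and $\mu f_\gamma=0$. Applying the above projection in the first block and using (\ref{ham}),
\[
\|f_\gamma-f_{\gamma'}\|^2\ge\frac{\omega\,d_H(\gamma,\gamma')}{4L^2m}.
\]
The average of $\|f_\gamma\|^2$ over $\gamma$ is at most $1/(8L)$, so at least half of the $\gamma$ have $\|f_\gamma\|^2\le1/(4L)$. A Hamming ball of radius $Lm/4$ contains at most a fraction $e^{-Lm/8}$ of all $\gamma$. Hence there is a set $\mathcal T$ of at least $\frac12e^{Lm/8}$ functions $f_\gamma$, with diameter at most $L^{-1/2}$ and pairwise distances greater than $r_0=\{\omega/(16L)\}^{1/2}$.

\paragraph{A local packing:}
Let $\delta_j=2^{-j}L^{-1/2}$, and let $J\le Kk$ be the first index with $\delta_J\le r_0$. Let $M_j$ be the largest number of points of $\mathcal T$ in a closed ball of radius $\delta_j$ centred in $\mathcal T$. Then $M_0=|\mathcal T|$ and $M_J=1$, so $M_{j-1}/M_j\ge|\mathcal T|^{1/J}$ for some $1\le j\le J$. In a ball attaining $M_{j-1}$, choose a maximal subset of $\mathcal T$ with pairwise distances greater than $\delta_j$. Its size $M$ is at least $M_{j-1}/M_j$, so $\log M\ge cLm/k$.

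Subtract the centre of the ball from these $M$ functions and multiply by $\varepsilon/\delta_j$, where $\varepsilon^2=4xR$. Since $\delta_j>r_0/2$, we obtain $g_1,\ldots,g_M$ with
\[
\|g_i\|\le2\varepsilon,\qquad\|g_i-g_{i'}\|>\varepsilon\ \ (i\ne i'),\qquad\vn{g_i}\le4\varepsilon/r_0 .
\]
By (\ref{LR}) they are admissible when $x\le c$, and for larger $x$ the theorem is trivial. By (\ref{sub}), the Kullback--Leibler divergence of $P_{g_i}^n$ from $P_*^n$ is at most $nv\|g_i\|^2\le24xnR$, and the $Q_{g_i}$ are more than $\varepsilon$ apart. So (F4) and (\ref{LR}) give
\[
\max_iP_{g_i}\big(\|\tilde Q_n-Q_{g_i}\|^2\ge xR\big)\ge1-Kx-Kd^{-1/2}.
\]
Since $R\ge c\,r_{n,d}(1/2+\eta)$, rescaling $x$ proves the theorem. $\Box$

\subsection{Proof of Theorem \ref{lowpsi}}
Now set
\[
k=\Big\lceil\Big(1+\frac\eta3\Big)\Big(4+\frac{\log n}{\log d}\Big)\Big\rceil,\qquad m=\Big\lfloor\frac{d-1}{2k}\Big\rfloor,\qquad M=\Big\lceil\Big(\frac{n8^{-k}}d\Big)^{1/2}\Big\rceil .
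\]
By (\ref{range}), $km\ge d/4$ and $m/3\ge d^{1/(1+\eta/3)}$, so that $(m/3)^k\ge nd^4$. Separating the cases $d>n^{1/2}$ and $d\le n^{1/2}$ as before shows that $n8^{-k}/d\ge c$. Therefore
\begin{equation}\label{sep}
8^{-k}/M\ge c\,8^{-k/2}(d/n)^{1/2}\ge c\,r_{n,d}(3+\eta).
\end{equation}

Choose $k$ disjoint blocks of $2m$ coordinates among $w_2,\ldots,w_d$. Let $T$ be the product over the blocks of functions $F_\gamma$, with an independent uniform $\gamma$ for each block. Let $T_1,\ldots,T_M$ be independent copies of $T$, and put
\[
g=\frac bM\sum_{a=1}^MT_a .
\]
By (\ref{algebra}), $g$ is admissible. By (\ref{kernel}), for every fixed value $T'$ of $T$, the variable $8^k\ip T{T'}$ is distributed as $\Xi=\prod_{l\le k}\Lambda(y_l)$. Here $y_1,\ldots,y_k$ are independent averages of $m$ random signs. The variable $\Xi$ is symmetric, and $E\,\Xi^2\le m^{-k}$.

\paragraph{An exponential moment:}
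Put $\lambda=vnb^28^{-k}/M^2$, so that $\lambda\le vb^2d\le km/4$. Let $\varepsilon=Ee^{\lambda\Xi}-1=E\cosh(\lambda\Xi)-1$. Since $k\ge2$ and $|y_l|\le1$,
\[
|\Xi|\le\prod_l|y_l|^{2/k}\le k^{-1}\sum_ly_l^2 .
\]
The even moments of $m^{1/2}y_l$ are at most those of a standard normal $Z$, and $EZ^2e^{Z^2/4}=2^{3/2}\le3$. Hence
\[
0\le\varepsilon\le\frac{\lambda^2}2E\,\Xi^2e^{\lambda|\Xi|}\le\frac{\lambda^2}2\big(Ey_1^2e^{my_1^2/4}\big)^k\le\frac{\lambda^2}2\Big(\frac3m\Big)^k .
\]
As $M^2\lambda\le n$ and $\lambda\le d$, this gives $M^2\varepsilon\le d^{-3}$.

\paragraph{Conditioning the prior:}
Let $V(g)=E_T\exp\{vn\ip{bT/M}g\}$, where $T$ is independent of $g$. By symmetry $V\ge1$, and $EV=(1+\varepsilon)^M\le1+2M\varepsilon$. Markov's inequality gives $P\{V>1+1/(Md)\}\le2d^{-2}$. Further,
\[
\|g\|^2=\frac{b^28^{-k}}M\Big(1+\frac2M\sum_{a<a'}8^k\ip{T_a}{T_{a'}}\Big).
\]
The summands are centred and uncorrelated, so the second term in parentheses has variance at most $2m^{-k}$. The event
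\[
\mathcal E=\Big\{V(g)\le1+\frac1{Md},\quad\|g\|^2\ge\frac{b^28^{-k}}{2M}\Big\}
\]
thus has probability at least $1-Kd^{-2}$.

Let $\bar P$ be the mixture of $P_g^n$ over the distribution of $g$ given $\mathcal E$, and let $g'$ be an independent copy of $g$. By (\ref{sub}),
\begin{align*}
1+\chi^2(\bar P,P_*^n)&=\frac{E\,I_{\mathcal E}(g)I_{\mathcal E}(g')(1+v\ip g{g'})^n}{P(\mathcal E)^2}\le\frac{E\,I_{\mathcal E}(g)\,e^{vn\ip g{g'}}}{P(\mathcal E)^2}\\
&=\frac{E\,I_{\mathcal E}(g)V(g)^M}{P(\mathcal E)^2}\le\frac{e^{1/d}}{P(\mathcal E)}\le1+\frac Kd .
\end{align*}
The total variation distance between $\bar P$ and $P_*^n$ is therefore at most $Kd^{-1/2}$.

\paragraph{Conclusion:}
By (\ref{sub}) and (\ref{sep}), $|\Psi(P_g)-\Psi(P_*)|\ge2c\,r_{n,d}(3+\eta)$ on $\mathcal E$. The event $|\tilde\psi_n-\Psi(P_*)|<c\,r_{n,d}(3+\eta)$ thus forces an error of at least $c\,r_{n,d}(3+\eta)$ under every component of $\bar P$. Its probabilities under $P_*^n$ and $\bar P$ differ by at most $Kd^{-1/2}$. This proves the first assertion.

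An interval with coverage $1-\alpha$ contains a point at distance at least $2c\,r_{n,d}(3+\eta)$ from $\Psi(P_*)$ with $\bar P$-probability at least $1-\alpha$. It does so with $P_*^n$-probability at least $1-\alpha-Kd^{-1/2}$. It also contains $\Psi(P_*)$ with $P_*^n$-probability at least $1-\alpha$. This proves the second assertion. $\Box$

\section{Proofs for the integral of the square of the density}\label{AE}

{\bf Proof of Theorem \ref{fail}:}
Condition (\ref{range}) holds for large $n$, and $n^{1/2}r_{n,d}(1/2+\eta/2)\ge d^c$ by (\ref{rate}). Apply Theorem \ref{lowQ} to $Q_n$, with $\eta/2$ in place of $\eta$ and $x=d^{-c/2}$. This gives a sequence of distributions along which $n^{1/2}\|Q_n-Q_0\|^2\to\infty$ in probability.

The midpoint of $Q_n$ and $Q_0$ belongs to $\mathcal Q$. Hence
\[
P_nL_1(Q_n)-\frac1n\le P_nL_1\Big(\frac{Q_n+Q_0}2\Big)=\frac{P_nL_1(Q_n)+P_nL_1(Q_0)}2-\frac{\|Q_n-Q_0\|^2}4 .
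\]
For $\psi_n^1=1-P_nL_1(Q_n)$, the second identity in (\ref{ident}) turns this into
\[
\psi_n^1\ge\psi_0+P_nD_0+\|Q_n-Q_0\|^2/2-2/n .
\]
Thus $n^{1/2}(\psi_n^1-\psi_0)\to\infty$ in probability.

Since $\rho_n\log^2n\le n^{-\eta/2}\log^2n\to0$, Appendix \ref{AC} shows that $|\epsilon_n|<1$ and $|\epsilon_n^\#|<1$ with probability tending to one. On that event (\ref{ident}) gives
\[
\psi_n^*\ge\psi_n^1,\qquad\psi_n^{\#*}\ge1-P_n^\#L_1(Q_n)-\frac1n=\psi_n^1+2(P_n^\#-P_n)Q_n-\frac1n .
\]
The first inequality proves the claim for $\psi_n^*$. It also proves the claim for the Wald interval, because $\sigma_n\le K$. Given the data, $(P_n^\#-P_n)Q_n$ has mean zero and variance at most $C^2/n$. Hence $P(\psi_n^{\#*}\le\psi_0)\to0$. By Markov's inequality, the conditional $\alpha/2$ quantile of $\psi_n^{\#*}$ exceeds $\psi_0$ with probability tending to one. $\Box$

\medskip\noindent{\bf Proof of Theorem \ref{second}:}
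Define $\bar d\ge d$ by $(\log_2\bar d)^2=(1-\eta)\log_2n$, and let $\beta^2=\bar d^{\,-1-\eta}$. By Theorem \ref{width}(a), $N=N_\mu(\beta)\le n^{1-\eta^2+o(1)}$. The right side of (\ref{resid}) is therefore $o(n^{-1/2})$. By symmetrization, the same is true of the expectation of
\[
Z_n=\sup_{p\in\F_d(1+C)}|(P_n-P_0)(p-\Sm p)| .
\]
The functions $e_l$ and the operator $\Sm$ of Lemma \ref{rad} depend only on $\mu$ and $\beta$. We may thus define the estimator
\begin{equation}\label{secest}
\tilde\psi_n=\frac1{n(n-1)}\sum_{i\ne j}\sum_{l=1}^Ne_l(W_i)e_l(W_j)+\sup_{p\in\F_d(1+C)}\big\{2P_n(p-\Sm p)-\ip p{p-\Sm p}\big\}.
\end{equation}
If $P_n$ is replaced by $P_0$, the supremum is attained at $p_0$, because $\mathrm{Id}-\Sm\succeq0$. So the second term of (\ref{secest}) is within $2Z_n$ of $\ip{p_0}{p_0-\Sm p_0}$.

By the Hoeffding decomposition, the first term equals $\ip{p_0}{\Sm p_0}+2(P_n-P_0)\Sm p_0+U_n$, with $U_n$ degenerate. The kernel has squared $L^2(\mu\times\mu)$-norm $\mathrm{tr}\,\Sm^2\le N$, so $EU_n^2\le KN/n^2=o(1/n)$. Finally, $2(P_n-P_0)\Sm p_0$ is within $2Z_n$ of $2(P_n-P_0)p_0=P_nD_0$. Adding the two terms gives
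\[
|\tilde\psi_n-\psi_0-P_nD_0|\le4Z_n+|U_n|,
\]
whose expectation is $o(n^{-1/2})$ uniformly over $\mathcal M_d$. $\Box$

\end{document}
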